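\documentclass[12pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A sharp uniqueness range]{A sharp uniqueness range for the isotropic $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isotropic $L_p$ dual Minkowski problem
\[
u^{1-p}r^{q-n-1}\det(\nabla^2u+ug_0)=1\quad\text{on }\Sn,\qquad n\ge2.
\]
Firstly, we show without any symmetry assumption that the unit sphere is the only solution when $-n-1<p\le-1$ and
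\[
n+1\le q\le\min\Big\{\tfrac{np}{p+1},\ n-1+2\sqrt{1-\tfrac{3(1+p)(n+1+p)}{n(n+2)}}\Big\}.
\]
This enlarges the range of Li and Wan for every $p\in(-n-1,-1)$. Secondly, we construct non-spherical solutions for $-n-1<p<-2$ and $\frac{np}{p+1}<q<p+2n+2$. Hence our upper bound for $q$ is optimal on an explicit interval of $p$, which contains $(-n-1,-\frac23(n+2)]$ when $n\ge3$. Finally, we show that uniqueness fails on the curve $q=\frac{np}{p+1}$ when $p<-2$ is close to $-2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Consider a smooth closed hypersurface $M\subset\mathbb{R}^{n+1}$ with positive Gauss curvature $\mathcal K$ that bounds a convex body having the origin as an interior point. We refer to such an $M$ as \emph{smooth strictly convex}. Write $X$ for its position vector, $\nu$ for its outer unit normal, $u=\langle X,\nu\rangle$ and $r=|X|$. Given $p,q\in\mathbb{R}$, let $M$ move by the flow
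\[
\frac{\partial X}{\partial t}=-u^pr^{n+1-q}\mathcal K\,\nu .
\]
By the Gauss map we regard $u$ and $r$ as functions on the round sphere $(\Sn,g_0,\nabla)$. Then $W=\nabla^2u+ug_0$ is positive definite and $\det(W)=1/\mathcal K$. For $p\ne q$, the hypersurfaces that shrink homothetically to the origin under this flow are the dilates of the solutions to
\begin{equation}\label{eq}
u^{1-p}r^{q-n-1}\det(W)=1\quad\text{on }\Sn .
\end{equation}
Equation \eqref{eq} is the isotropic case of the \emph{$L_p$ dual Minkowski problem} of Lutwak, Yang and Zhang \cite{LYZ18}. The unit sphere always solves it, and we ask for which $(p,q)$ there is no other solution. For $n=1$ the solutions are classified, see \cite{LW22,Tao26}, so we take $n\ge2$.

\subsection{Uniqueness of solutions}$\ $

Uniqueness holds for $q<p$ by Huang--Zhao \cite{HZ18} and for $1<p<q\le n+1$ by Chen--Li \cite{CL21}. Brendle, Choi and Daskalopoulos \cite{BCD17} proved it for $q=n+1$ and $-n-1<p<1$. Perturbative results near this segment appear in \cite{BCLS25,LL26,Ra26}. Ivaki and Milman \cite{IM23} introduced an approach through the local Brunn--Minkowski inequality, and treated origin-symmetric solutions for $p\ge-n-1$ and $q\le n+1$. With this approach, Hu and Ivaki \cite{HI24} proved uniqueness for $-n-1<p\le-1$ and $n\le q\le n+1$, while Li and Wan \cite{LW24} proved it for
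\begin{equation}\label{LW}
-n-1<p\le-1,\qquad n+1\le q\le n+\frac12+\sqrt{\frac14-\frac{(1+p)(n+1+p)}{n(n+2)}} .
\end{equation}
To our knowledge, \eqref{LW} is the best known range with $p\le-1$ and $q\ge n+1$ for solutions without symmetry. Our main result improves it. A fraction with vanishing denominator is read as $+\infty$.

\begin{thm}\label{thm-1}
Let $n\ge2$. Suppose either
\begin{enumerate}[(i)]
\item $-n-1<p\le-1$ and
\[
n+1\le q\le\min\left\{\frac{np}{p+1},\ n-1+2\sqrt{1-\frac{3(1+p)(n+1+p)}{n(n+2)}}\right\},\quad\text{or}
\]
\item $1\le q<n+1$ and
\[
n+1\le -p\le\min\left\{\frac{nq}{q-1},\ n-1+2\sqrt{1-\frac{3(1-q)(n+1-q)}{n(n+2)}}\right\}.
\]
\end{enumerate}
Then the unit sphere is the only smooth strictly convex solution to \eqref{eq}.
\end{thm}

\begin{rem}
For $-n-1<p<-1$, both entries of the minimum in (i) exceed the upper bound in \eqref{LW}. The second entry allows more than three times the value of $q-n-1$ allowed by \eqref{LW}. The first entry is the critical curve of H.~Chen's generalized Blaschke--Santal\'o inequality \cite{Ch18}, which is written as $p=-q^*$ with $q^*=\frac{q}{q-n}$ in \cite{CCL21}.
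\end{rem}

\begin{rem}
The local Brunn--Minkowski inequality produces a barycentre term, which is estimated in \cite{LW24} by the Cauchy--Schwarz inequality. We use instead a divergence formula in which no such term occurs. It is a weighted form of the centro-affine Bochner formula \cite{Mil25} for the position vector, and is related to the computation for $u\tr W+c\,r^2$ in \cite{CD16,BCD17}. The weight $r^{2(q-n-1)}$ comes from the test functions of \cite{LW24}. The sharp bound is obtained by adding two further divergences, whose coefficients are suitably chosen functions of $|\nabla u|/u$.
\end{rem}

For origin-symmetric solutions, Li and Wan \cite{LW24} obtained the range $q\le n-1+2\sqrt{1+\frac{n+1+p}{n+2}}$ for $p>-n-1$. Our argument enlarges this range as well when $p\le n+3$.

\begin{thm}\label{thm-2}
Let $n\ge2$. Suppose $-n-1<p\le n+3$ and
\[
n+1\le q\le n+\frac12+\sqrt{\frac14+\frac{3(n+1+p)}{n+2}} .
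\]
If $p<-1$, suppose also that $q\le\frac{np}{p+1}$. Then every smooth strictly convex origin-symmetric solution to \eqref{eq} is an origin-centred sphere.
\end{thm}

\subsection{Non-uniqueness of solutions and sharpness}$\ $

The linearization of \eqref{eq} at the unit sphere is $\Delta+q-p$. It degenerates on the spherical harmonics of degree two when $q-p=2n+2$. Chen, Chen and Li \cite{CCL21} found non-spherical solutions in several regions with $q-p>2n+2$; see also \cite{DLL21}. We find such solutions on the other side of this line, as soon as the critical curve is crossed.

\begin{thm}\label{thm-3}
Let $n\ge2$ and $-n-1<p<-2$. Suppose either
\begin{enumerate}[(i)]
\item $\frac{np}{p+1}<q<p+2n+2$, or
\item $q=\frac{np}{p+1}$ and $p>-1-\min\{2,\sqrt n\}$.
\end{enumerate}
Then \eqref{eq} has a smooth strictly convex solution which is origin-symmetric, rotationally symmetric and not a sphere.
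\end{thm}

The interval in (i) is non-empty for every such $p$. Combining Theorem \ref{thm-1} and Theorem \ref{thm-3}, we locate exactly where uniqueness is lost. Let $\beta_n$ be the unique positive root of
\[
12\beta^3=n(n+2)(3\beta+n).
\]

\begin{cor}\label{cor-1}
Let $n\ge2$. Suppose $-n-1<p\le-1-\beta_n$ and $n+1\le q<p+2n+2$. Then the unit sphere is the only smooth strictly convex solution to \eqref{eq} if and only if
\[
q\le\frac{np}{p+1}.
\]
The condition on $p$ holds for $-n-1<p\le-\frac23(n+2)$ when $n\ge3$, and for $-3<p\le-2.68$ when $n=2$.
\end{cor}

\begin{rem}
One might hope that Corollary \ref{cor-1} holds for all $-n-1<p<-2$. Theorem \ref{thm-3}(ii) shows that this is false. We do not determine the exact threshold for $-1-\beta_n<p\le-1$, and we do not claim that the second entry of the minimum in Theorem \ref{thm-1} is optimal.
\end{rem}

The paper is organized as follows. Section \ref{sec:2} contains the divergence formulas and some one-variable inequalities. Theorem \ref{thm-1} and Theorem \ref{thm-2} are proved in Section \ref{sec:3}. In Section \ref{sec:4}, we prove Theorem \ref{thm-3} by a shooting argument and deduce Corollary \ref{cor-1}.

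\section{Preliminaries}\label{sec:2}

\subsection{Notation}$\ $

Throughout the paper we put
\begin{equation}\label{par}
m=n-1,\qquad \kappa=q-n-1,\qquad b=n+1+p,\qquad \beta=-1-p .
\end{equation}
Thus $b+\beta=n$. For $\beta>0$ we have $\frac{np}{p+1}=n+1+\frac b\beta$, so $q\le\frac{np}{p+1}$ means $\kappa\beta\le b$.

Let $M$ be a smooth strictly convex solution to \eqref{eq}, so that $\det(W)=u^{p-1}r^{-\kappa}$. We have $r^2=u^2+|\nabla u|^2$ and $r\nabla r=W\nabla u$. Define
\[
w=u^pr^{\kappa+2},\qquad T=\frac{|\nabla u|}{u},\qquad R=\sqrt{1+T^2},\qquad \delta=\frac{T^2}{R^2},\qquad \ve=\frac1{R^2}=1-\delta .
\]
We also regard $R,\delta,\ve$ as functions of a real variable $T$. For a function $\xi(T)$ we write $\dot\xi=T\xi'(T)$; for example, $\dot R=\delta R$ and $\dot\delta=2\ve\delta$.

At a given point, choose an orthonormal frame in which $W=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. Let $\sigma_1=\tr W$ and
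\[
A_k=\frac{u\lambda_k}{r^2}>0,\qquad L_k=\sum_{i\ne k}A_i>0,\qquad v_k=\frac{u_k}{r},
\]
so that $\sum_kv_k^2=\delta$. For a function $\Phi(A,L)$, we use the average
\[
\E[\Phi]=\sum_k\tau_k\Phi(A_k,L_k),
\]
where $\tau_k=v_k^2/\delta$ if $\nabla u\neq0$, and $\tau_k=1/n$ if $\nabla u=0$. Note that
\begin{equation}\label{grad}
\nabla_k\log r=A_k\frac{u_k}{u},\qquad
\nabla_k\,\xi(T)=\frac{\dot\xi}{\delta}(A_k-1)\frac{u_k}{u}\quad\text{where }\nabla u\ne0 .
\end{equation}

We recall that $W_{ijk}=\nabla_kW_{ij}$ is totally symmetric. Consequently the tensors $\det(W)W^{-1}$ and $\sigma_1g_0-W$ are divergence free, and
\begin{equation}\label{simons}
\Delta W=\nabla^2\sigma_1+nW-\sigma_1g_0 .
\end{equation}

\subsection{Divergence formulas}$\ $

Let $F=\log\det(W)$, and consider the vector fields
\begin{gather*}
Y_0=W^{-1}\nabla\sigma_1-\nabla F,\qquad Y_1=\sigma_1W^{-1}\nabla u-n\nabla u,\\
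Z_1=r^{2\kappa}\det(W)\,(u^3Y_0+u^2Y_1).
\end{gather*}

\begin{lem}\label{lem-1}
Let $M$ be a smooth strictly convex solution to \eqref{eq}. Then
\[
\dv Z_1\ge w\,\delta\;\E\Big[m\Big(\frac{b\beta}{n}-\kappa A\Big)-\frac{\kappa^2}{2}AL\Big].
\]
\end{lem}

\begin{proof}
Write $(W^{ij})=W^{-1}$ and put
\[
N=\sum_{i,j,k}\frac{W_{ijk}^2}{\lambda_i\lambda_j},\qquad \Theta=\sigma_1\tr W^{-1}-n^2 .
\]
From $\Delta F=W^{ij}\Delta W_{ij}-N$ and \eqref{simons} we get $W^{ij}(\sigma_1)_{ij}-\Delta F=N+\Theta$. Also $W^{ij}u_{ij}=n-u\tr W^{-1}$ and $\Delta u=\sigma_1-nu$. Hence
\begin{align*}
\dv(\det(W)Y_0)&=\det(W)\big(N-|\nabla F|^2+\Theta\big),\\
\dv(\det(W)Y_1)&=\det(W)\big(W^{ij}(\sigma_1)_iu_j-n\langle\nabla F,\nabla u\rangle-u\Theta\big).
\end{align*}
The terms containing $\Theta$ cancel in $\dv Z_1$. Since $r^{2\kappa}\det(W)=w/(ur^2)$, we obtain
\begin{equation}\label{divZ}
\begin{split}
\frac{\dv Z_1}{w}={}&\frac1{r^2}\Big(u^2(N-|\nabla F|^2)+4uW^{ij}(\sigma_1)_iu_j-(n+3)u\langle\nabla F,\nabla u\rangle+2\langle\nabla u,Y_1\rangle\Big)\\
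&+\frac{2\kappa}{r^4}\langle W\nabla u,\ u^2Y_0+uY_1\rangle .
\end{split}
\end{equation}

Set $y_{ik}=uW_{iik}/(r\lambda_i)$ and $f_k=p-1-\kappa A_k$. Differentiating $F=(p-1)\log u-\kappa\log r$ gives
\begin{equation}\label{trace}
\sum_iy_{ik}=\frac urF_k=f_kv_k .
\end{equation}
Moreover $\frac ur(\sigma_1)_k=\sum_i\lambda_iy_{ik}$. Discarding the terms of $N$ with three distinct indices, we have
\[
\frac{u^2}{r^2}N\ge\sum_k\Big(y_{kk}^2+\sum_{i\ne k}\Big(1+\frac{2A_i}{A_k}\Big)y_{ik}^2\Big).
\]
So \eqref{divZ} yields $\dv Z_1\ge w\sum_kQ_k$, where
\begin{align*}
Q_k={}&y_{kk}^2+\sum_{i\ne k}\Big(1+\frac{2A_i}{A_k}\Big)y_{ik}^2-f_k^2v_k^2+4v_k\sum_i\frac{A_i}{A_k}y_{ik}-(n+3)f_kv_k^2\\
&+2\Big(\frac{L_k}{A_k}-m\Big)v_k^2+2\kappa v_k\Big(\sum_iA_iy_{ik}-A_kf_kv_k+(L_k-mA_k)v_k\Big).
\end{align*}
Let $S_k=\sum_{i\ne k}y_{ik}$. By \eqref{trace} we may substitute $y_{kk}=f_kv_k-S_k$. Using $f_k+2+\kappa A_k=-\beta$, we find
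\begin{align*}
Q_k={}&S_k^2+\sum_{i\ne k}y_{ik}^2+2\beta v_kS_k+m(\beta-\kappa A_k)v_k^2\\
&+2\sum_{i\ne k}A_i\Big(\frac{(y_{ik}+v_k)^2}{A_k}+\kappa v_k(y_{ik}+v_k)\Big).
\end{align*}
The first three terms add up to at least $\frac nmS_k^2+2\beta v_kS_k\ge-\frac mn\beta^2v_k^2$. Completing squares shows that the second line is at least $-\frac{\kappa^2}2A_kL_kv_k^2$. Since $\beta-\beta^2/n=b\beta/n$, the lemma follows by summing over $k$.
\end{proof}

Next, for smooth functions $\xi$ and $\eta$ of $T^2$, define
\[
Z_2=u^{p+1}r^\kappa\,\xi\,\nabla u,\qquad Z_3=u^{p+2}r^{\kappa-2}\,\eta\,(\sigma_1\nabla u-W\nabla u).
\]

\begin{lem}\label{lem-2}
We have
\begin{equation}\label{Z2}
\dv Z_2=w\;\E\Big[\big(\dot\xi+(1+\kappa\delta)\xi\big)A+\xi L-\dot\xi-(n-b\delta)\xi\Big].
\end{equation}
If $\eta\ge0$, then
\begin{equation}\label{Z3}
\dv Z_3\ge w\;\E\Big[\big(\dot\eta+(2\ve+\kappa\delta)\eta\big)AL-m\ve\eta A-\big(\dot\eta+(m-b\delta)\eta\big)L\Big].
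\end{equation}
\end{lem}

\begin{proof}
Since $u\Delta u/r^2=A_k+L_k-n\ve$ for every $k$, it follows from \eqref{grad} that
\[
\frac{\dv Z_2}{w}=\E\Big[\xi\big(A+L-n\ve+(p+1)\delta+\kappa\delta A\big)+\dot\xi(A-1)\Big].
\]
This is \eqref{Z2}, because $n\ve-(p+1)\delta=n-b\delta$. Similarly, $\dv(\sigma_1\nabla u-W\nabla u)=\sum_{i\ne j}\lambda_i\lambda_j-mu\sigma_1$ gives
\[
\frac{\dv Z_3}{w}=\eta\sum_{i\ne j}A_iA_j+\E\Big[\eta\big(-m\ve(A+L)+(p+2)\delta L+(\kappa-2)\delta AL\big)+\dot\eta(A-1)L\Big].
\]
Now $\sum_{i\ne j}A_iA_j\ge2A_kL_k$ for every $k$, and $m\ve-(p+2)\delta=m-b\delta$. This proves \eqref{Z3}.
\end{proof}

\subsection{Inequalities in one variable}$\ $

Define functions $G$ and $I$ of $T$ by
\begin{equation}\label{GI}
G(0)=0,\qquad G'=\delta R^\kappa+\frac\ve2(R^\kappa-1),\qquad I=TR^\kappa-(1+\kappa)G .
\end{equation}

\begin{lem}\label{lem-3}
Suppose $0<\kappa\le\frac23$ and $(m+3)\kappa<2m$. Then for $T>0$ we have $G>0$, $I>0$ and
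\begin{gather}
R^\kappa-1\le\frac\kappa2\,TI,\qquad G\le\frac{4+\kappa}{12}\,T^2I,\label{ineq-1}\\
G>\frac12T(R^\kappa-1)+\frac{\kappa}{2m}T\delta .\label{ineq-2}
\end{gather}
\end{lem}

\begin{proof}
Clearly $G>0$. From $(TR^\kappa)'=(1+\kappa\delta)R^\kappa$ we get
\[
I'=\frac{1-\kappa}2R^{\kappa-2}+\frac{1+\kappa}2R^{-2}.
\]
So $I'$ is decreasing and $I'\ge R^{-2}$. Therefore $I\ge TI'$ and $I\ge\omega:=\arctan T>0$. The function $3\omega-\sin\omega\,(4-\cos\omega)$ is non-negative, as its derivative in $\omega$ is $2(1-\cos\omega)^2$. By the AM--GM inequality and $\kappa\le\frac23$,
\[
(TI)'\ge\omega+\sin\omega\cos\omega\ge2\sin\omega\cdot\frac{2+\cos\omega}{3}\ge2\sin\omega\,(\cos\omega)^{1/3}=2TR^{-4/3}\ge2TR^{\kappa-2}.
\]
Since $(R^\kappa)'=\kappa TR^{\kappa-2}$, integration gives the first inequality of \eqref{ineq-1}. Using $I\ge TI'$, we also have
\[
(T^2I)'=T(2I+TI')\ge\frac32T(TI)'\ge3T^2R^{\kappa-2}.
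\]
On the other hand, $R^\kappa-1\le\frac\kappa2T^2$ implies $G'\le(1+\frac\kappa4)T^2R^{\kappa-2}$. The second inequality of \eqref{ineq-1} follows by integration.

Finally, the difference of the two sides of \eqref{ineq-2} vanishes at $T=0$, and its derivative is
\[
\delta\Big(\frac{1-\kappa}2R^\kappa+\frac12-\frac{\kappa}{2m}(1+2\ve)\Big)\ge\delta\Big(1-\frac\kappa2-\frac{3\kappa}{2m}\Big)>0 .\qedhere
\]
\end{proof}

\subsection{Duality and a spectral estimate}$\ $

We quote two known results. The second is needed only for Theorem \ref{thm-2}.

\begin{lem}[{\cite[Theorem 7.1]{CHZ19}}]\label{lem-4}
If the boundary of a convex body is a smooth strictly convex solution to \eqref{eq} with parameters $(p,q)$, then the boundary of its polar body is such a solution with parameters $(-q,-p)$.
\end{lem}

\begin{lem}[{\cite[Section 2.4]{LW24}}]\label{lem-5}
Let $M$ be smooth, strictly convex and origin-symmetric, and let $dV=u\det(W)\,d\sigma$, where $d\sigma$ is the area element of $\Sn$. For every $\alpha\in\mathbb{R}$,
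\[
n\int_{\Sn}r^{2\alpha+2}dV\le\int_{\Sn}r^{2\alpha}u\sigma_1\,dV+(\alpha^2+2\alpha)\int_{\Sn}r^{2\alpha-1}u\langle\nabla u,\nabla r\rangle\,dV .
\]
\end{lem}

\section{Proofs of Theorem \ref{thm-1} and Theorem \ref{thm-2}}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm-1}]
By Lemma \ref{lem-4}, it suffices to treat Case (i). When $q=n+1$ this is the theorem of \cite{BCD17}, so let $\kappa>0$. In the notation \eqref{par}, the hypotheses say that $b,\beta>0$ and
\begin{equation}\label{hyp}
\kappa\beta\le b,\qquad \frac{(n+2)\kappa(4+\kappa)}{12}\le\frac{b\beta}{n}.
\end{equation}
As $b\beta\le n^2/4$, we have $\kappa(4+\kappa)\le\frac{3n}{n+2}$. Hence $\kappa<\frac23$ for every $n$, and $\kappa<\frac38$ for $n=2$. In particular $(m+3)\kappa<2m$, and Lemma \ref{lem-3} applies.

Let $M$ be a solution. In Lemma \ref{lem-2} we choose
\[
\xi=\frac{m\kappa\,G}{TR^\kappa},\qquad \eta=\frac\kappa2\,(1-R^{-\kappa}).
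\]
Both are even and real-analytic in $T$, hence smooth functions of $T^2$. They vanish at $T=0$ and are positive for $T>0$. Adding Lemma \ref{lem-1}, \eqref{Z2} and \eqref{Z3} and integrating, we get
\begin{equation}\label{key}
0\ge\int_{\Sn}w\;\E\big[c_0+c_1A+c_2L+c_3AL\big]\,d\sigma,
\end{equation}
where
\begin{align*}
c_0&=\frac{mb\beta}{n}\delta-\dot\xi-(n-b\delta)\xi, &
c_1&=\dot\xi+(1+\kappa\delta)\xi-m(\kappa\delta+\ve\eta),\\
c_2&=\xi-\dot\eta-(m-b\delta)\eta, &
c_3&=\dot\eta+(2\ve+\kappa\delta)\eta-\frac{\kappa^2}2\delta .
\end{align*}
All four coefficients vanish at $T=0$. We determine their signs for $T>0$.

Differentiating $TR^\kappa\xi=m\kappa G$ and using \eqref{GI} gives $c_1=0$. Since $\dot\eta=\frac{\kappa^2}2\delta R^{-\kappa}$, we have $c_3=2\ve\eta>0$. By \eqref{ineq-2},
\[
c_2\ge\xi-\dot\eta-m\eta=\frac{m\kappa}{TR^\kappa}\Big(G-\frac12T(R^\kappa-1)-\frac\kappa{2m}T\delta\Big)>0 .
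\]
To estimate $c_0$, we eliminate $\dot\xi$ by means of $c_1=0$. Since $m-b=\beta-1$, this gives
\[
c_0=m\delta\Big(\frac{b\beta}n-\kappa\Big)-m\ve\eta-\big(m\ve+(\beta-1-\kappa)\delta\big)\xi .
\]
Multiply by $TR^{\kappa+2}/m$ and substitute $TR^\kappa=I+(1+\kappa)G$ in the first term. By \eqref{ineq-1} and \eqref{hyp},
\begin{align*}
\frac{TR^{\kappa+2}}{m}c_0
&=\frac\beta n(b-\kappa\beta)T^2G+\Big(\frac{b\beta}n-\kappa\Big)T^2I-\frac\kappa2T(R^\kappa-1)-m\kappa G\\
&\ge\frac\beta n(b-\kappa\beta)T^2G+\Big(\frac{b\beta}n-\kappa-\frac{\kappa^2}4-\frac{m\kappa(4+\kappa)}{12}\Big)T^2I\\
&=\frac\beta n(b-\kappa\beta)T^2G+\Big(\frac{b\beta}n-\frac{(n+2)\kappa(4+\kappa)}{12}\Big)T^2I\ \ge\ 0 .
\end{align*}

Thus the integrand in \eqref{key} is non-negative, and it is positive wherever $\nabla u\ne0$. So $u$ is constant. Then \eqref{eq} reads $u^{q-p}=1$, and $M$ is the unit sphere.
\end{proof}

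\begin{proof}[Proof of Theorem \ref{thm-2}]
The hypotheses give
\begin{equation}\label{hyp-2}
b>0,\qquad 0\le\kappa\le2,\qquad \kappa\beta\le b,\qquad (n+2)\kappa(1+\kappa)\le3b .
\end{equation}
Let $M$ be an origin-symmetric solution. Since $r^{2\kappa+2}dV=w\,d\sigma$, Lemma \ref{lem-5} with $\alpha=\kappa$ says that
\[
\int_{\Sn}w\;\E\big[A+L-n+(\kappa^2+2\kappa)\delta A\big]\,d\sigma\ge0 .
\]
Subtracting this from the integral of \eqref{Z2} with $\xi\equiv1$, we obtain
\begin{equation}\label{even}
\int_{\Sn}w\,\delta\;\E\big[b-\kappa(1+\kappa)A\big]\,d\sigma\le0 .
\end{equation}
If $\kappa=0$, then $\nabla u\equiv0$ follows at once. Let $\kappa>0$. Define $G_0$ and $I_0$ by
\[
G_0(0)=I_0(0)=0,\qquad G_0'=T^2R^{\kappa-2},\qquad I_0'=R^{\kappa-2}.
\]
Then $TR^\kappa=I_0+(1+\kappa)G_0$. As $I_0'$ is non-increasing, we have $(T^2I_0)'\ge3G_0'$, and so $G_0\le T^2I_0/3$.

Take $\xi=\kappa(1+\kappa)G_0/(TR^\kappa)$, so that $\dot\xi+(1+\kappa\delta)\xi=\kappa(1+\kappa)\delta$. Adding the integral of \eqref{Z2} to \eqref{even} yields
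\[
\int_{\Sn}w\;\E[c+\xi L]\,d\sigma\le0,\qquad c=b\delta-\dot\xi-(n-b\delta)\xi .
\]
Eliminating $\dot\xi$ as in the previous proof and using \eqref{hyp-2}, we find
\begin{align*}
TR^{\kappa+2}c&=(1+\kappa)(b-\kappa\beta)T^2G_0+\big(b-\kappa(1+\kappa)\big)T^2I_0-m\kappa(1+\kappa)G_0\\
&\ge\Big(b-\frac{n+2}3\kappa(1+\kappa)\Big)T^2I_0\ \ge\ 0 .
\end{align*}
Since $\xi L_k>0$ wherever $\nabla u\ne0$, the function $u$ is constant.
\end{proof}

\section{Proofs of Theorem \ref{thm-3} and Corollary \ref{cor-1}}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm-3}]
In both cases we have $b>0$, $\beta>1$, $\kappa\beta\ge b$ and $0<q-p<2n+2$. We look for a solution that depends only on the polar angle $\theta$ on $\Sn$.

\smallskip
\emph{Step 1: The initial value problem.}
Let $\varphi(\theta)$ be the polar angle of the position vector, so that the meridian is
\[
X=u\,(\cos\theta,\sin\theta)+u'\,(-\sin\theta,\cos\theta)=r\,(\cos\varphi,\sin\varphi),\qquad r=\frac{u}{\cos(\varphi-\theta)} .
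\]
The eigenvalues of $W$ are $u''+u=r^2\varphi'/u$ and, with multiplicity $n-1$, $u+u'\cot\theta=r\sin\varphi/\sin\theta$. Hence, for $s>0$, the equation $u^{1-p}r^{q-n-1}\det(W)=s^n$ becomes
\begin{equation}\label{ode}
u'=u\tan(\varphi-\theta),\qquad r^q\sin^{n-1}\!\varphi\;\varphi'=s^nu^p\sin^{n-1}\!\theta .
\end{equation}
We also have $r'=r\tan(\varphi-\theta)\,\varphi'$.

We solve \eqref{ode} with $u(0)=1$ and $\varphi(0)=0$. Near $\theta=0$ this amounts to
\[
\int_0^{\varphi(\theta)}\sin^{n-1}\!t\,dt=s^n\int_0^\theta u^{p-q}\cos^q(\varphi-t)\sin^{n-1}\!t\,dt,\qquad u(\theta)=\exp\int_0^\theta\tan(\varphi-t)\,dt .
\]
Solving the first relation for $\varphi(\theta)$ gives a fixed point equation $y=\mathcal T_s(y)$ for $y=\varphi/\theta\in C[0,\theta_1]$. The map $\mathcal T_s(y)$ is smooth in $(s,y)$. For $y$ near the constant $s$ it equals $s+O(\theta_1^2)$, and its derivative in $y$ is $O(\theta_1^2)$, locally uniformly in $s$. So for small $\theta_1$ there is a unique fixed point near $s$. It depends smoothly on $s$ and satisfies $y(0)=s$. By \eqref{ode}, $\varphi'\to s$ as $\theta\to0$. Thus $u$ is a $C^2$ function on $\Sn$ near the pole, where $W=s\,g_0$, and it is smooth there by \cite[Lemma 17.16]{GT}.

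Beyond $\theta_1$ the system is regular. The solution can be continued as long as $\varphi\le\theta\le\pi/2$. Indeed, $\varphi$ is increasing, so $\varphi$ stays away from $0$, $\varphi-\theta$ stays away from $-\pi/2$, and $\log u$ stays bounded.

Let $\mathcal U$ be the set of $s\in(0,1)$ for which the solution exists on $[0,\pi/2]$ and satisfies $\varphi<\theta$ on $(0,\pi/2]$. This set is open, since $\varphi/\theta\in C[0,\pi/2]$ depends continuously on $s$ and equals $s$ at $\theta=0$.

\smallskip
\emph{Step 2: $\mathcal U$ contains all $s<1$ close to $1$.}
For $s=1$ the solution is $u\equiv1$, $\varphi=\theta$. Let $v=\partial_su|_{s=1}$ and $\zeta=\partial_s\varphi|_{s=1}$. Then $v'=\zeta$, $\zeta/\theta\to1$ as $\theta\to0$, and $\zeta'+m\zeta\cot\theta+(q-p)v=n$. Therefore
\[
\zeta''+m\zeta'\cot\theta+\Big(q-p-\frac{m}{\sin^2\theta}\Big)\zeta=0 .
\]
The function $\zeta_0=\sin\theta\cos\theta$ solves the same equation with $2n+2$ in place of $q-p$. If $\zeta$ had a first zero $\theta_0\in(0,\pi/2]$, we would get
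\[
0\ge\zeta'(\theta_0)\zeta_0(\theta_0)\sin^m\!\theta_0=(2n+2-q+p)\int_0^{\theta_0}\zeta\zeta_0\sin^m\!\theta\,d\theta>0 .
\]
So $\zeta/\theta>0$ on $[0,\pi/2]$. The claim follows from the uniform expansion $\varphi/\theta=1+(s-1)\zeta/\theta+o(s-1)$.

\smallskip
\emph{Step 3: $\inf\mathcal U>0$.}
Let $s\in\mathcal U$. Below, $c$ and $C$ are positive constants depending only on $n,p,q$. On $[0,\pi/2]$ consider the measure
\[
d\mu=r^q\sin^{n-1}\!\varphi\,d\varphi=s^nu^p\sin^{n-1}\!\theta\,d\theta,
\]
with total mass $|\mu|$, and the function
\[
P=\frac1q\,r^q\sin^n\!\varphi\cos\varphi+\frac{s^n}p\,u^p\sin^n\!\theta\cos\theta .
\]
By \eqref{ode} and the identity $\tan(\varphi-\theta)(\sin\varphi\cos\varphi+\sin\theta\cos\theta)=\cos^2\theta-\cos^2\varphi$,
\[
dP=\Big(\frac{b\cos^2\theta-1}{p}-\frac{\kappa\cos^2\varphi+1}{q}\Big)d\mu
=\Big(\frac\kappa q\sin^2\varphi-\frac b{|p|}\cos^2\theta-\frac{\kappa\beta-b}{q|p|}\Big)d\mu .
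\]
This is a local form of the Pohozaev-type obstruction of \cite{CW06,DLL21}. Since $P(0)=0<P(\pi/2)$, it follows that
\begin{equation}\label{poh}
\frac{\kappa\beta-b}{q|p|}\,|\mu|+\frac b{|p|}\int\cos^2\theta\,d\mu<\frac\kappa q\int\sin^2\varphi\,d\mu .
\end{equation}

Let $h=u(\pi/2)$. Both $u$ and $r$ are decreasing, so $h\le u\le r\le1$. The meridian starts at $(1,0)$ and satisfies $X'=(u''+u)(-\sin\theta,\cos\theta)$ with $u''+u>0$. Hence $u\ge\cos\theta$, and $r\sin\varphi$ increases to $h$. In particular $\sin\varphi(\pi/2)\ge h$. Where $\sin\varphi\le h$ we have $\cos(\theta-\varphi)\le\cos\theta+h\le2u$, that is, $r\ge\frac12$. Using the two expressions for $d\mu$, we get
\begin{equation}\label{mass}
ch^n\le|\mu|\le s^n\int_0^{\pi/2}\max\{h,\cos\theta\}^p\,d\theta\le Cs^nh^{-\beta}.
\end{equation}
As $u\le1$ and $p<0$, this also gives
\begin{equation}\label{cos}
\int\cos^2\theta\,d\mu\ge cs^n\ge ch^{n+\beta}.
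\end{equation}
Next let $0<\gamma<2$ with $\gamma\le1+\kappa$, so that $n+\gamma\le q$. Then $r^q\le r^{n+\gamma}\le(h/\sin\varphi)^{n+\gamma}$, and
\begin{equation}\label{sin}
\int\sin^2\varphi\,d\mu\le h^{n+\gamma}\int_0^{\pi/2}\sin^{1-\gamma}\!\varphi\,d\varphi .
\end{equation}

In Case (i) we have $\kappa\beta>b$. Taking $\gamma=1$, we obtain $h^n\le Ch^{n+1}$ from \eqref{poh}, \eqref{mass} and \eqref{sin}. In Case (ii) we have $\beta<2$ and $1+\kappa=n/\beta>\beta$, so we can fix $\gamma>\beta$. Then \eqref{poh}, \eqref{cos} and \eqref{sin} give $h^{n+\beta}\le Ch^{n+\gamma}$. In both cases $h\ge c$, and hence $s\ge c$ by \eqref{mass}.

\smallskip
\emph{Step 4: Conclusion.}
By Steps 2 and 3, the number $s_0=\inf\{s\in(0,1):(s,1)\subset\mathcal U\}$ lies in $(0,1)$. Since $\mathcal U$ is open, $s_0\notin\mathcal U$. By Step 1, the solution with $s=s_0$ has a first point $\theta_0\in(0,\pi/2]$ at which $\varphi(\theta_0)=\theta_0$.

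Suppose $\theta_0<\pi/2$. Letting $s\downarrow s_0$ shows that $\varphi\le\theta$ on both sides of $\theta_0$. So $\varphi'(\theta_0)=1$, which means $s_0^nu(\theta_0)^{p-q}=1$. Then $u\equiv u(\theta_0)$, $\varphi\equiv\theta$ solves \eqref{ode} with the same data at $\theta_0$. By uniqueness this contradicts $\varphi<\theta$ on $(0,\theta_0)$.

Hence $\varphi(\pi/2)=\pi/2$. The system \eqref{ode} is invariant under $(\theta,\varphi)\mapsto(\pi-\theta,\pi-\varphi)$. So $u$ extends by reflection to a smooth, positive, even and non-constant function on $\Sn$ with $W>0$. The function $s_0^{-n/(q-p)}u$ is the required solution to \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
The polynomial $12\beta^3-n(n+2)(3\beta+n)$ is negative on $(0,\beta_n)$ and positive on $(\beta_n,\infty)$. Evaluating it at $1$ and $n$ gives $1<\beta_n<n$. Let $\beta_n\le\beta<n$. If $0\le\kappa\le b/\beta$, then
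\[
\kappa(4+\kappa)\le\frac{b(3\beta+n)}{\beta^2}\le\frac{12b\beta}{n(n+2)} .
\]
So \eqref{hyp} holds and Theorem \ref{thm-1} gives uniqueness. If $\kappa>b/\beta$, then Theorem \ref{thm-3}(i) gives a second solution.

Finally, at $\beta=\frac{2n+1}3$ the polynomial equals $\frac19(n-1)(5n^2-10n-4)$, which is positive for $n\ge3$. For $n=2$ it is positive at $\beta=1.68$.
\end{proof}

\end{document}
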